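\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Pb{\mathbb{P}}
\newcommand\CP{\mathbb{CP}}
\newcommand\sfM{\mathsf{M}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Oc{\mathcal{O}}
\newcommand\SL{\mathbf{SL}}
\newcommand\GL{\mathbf{GL}}
\newcommand\SU{\mathbf{SU}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Compact algebraic CR manifolds]{Levi order and Levi rank of
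compact algebraic CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weakly nondegenerate compact real algebraic $CR$ manifold, of
any dimension and codimension, has Levi order at most $2$ at its general point.
Neither homogeneity nor constancy of the Levi rank is assumed. For a
hypersurface with Levi signature $(p,q)$ the $CR$ dimension is at most
$p+q+pq$. This bound is sharp, and for $p,q\geq2$ the extremal hypersurfaces
consist, locally, of the $p$-planes tangent to a strictly pseudoconvex
hypersurface of $\CP^{p+q+1}$. In complex flag manifolds we identify the
null leaves of the general scalar Levi form with components of Springer fibres.
Finally we exhibit arbitrarily large Levi orders on compact real analytic
hypersurfaces and on algebraic hypersurfaces which are homogeneous under a
simple Lie group.
\end{abstract}

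\maketitle
\tableofcontents

\section*{Introduction}
A $CR$ manifold whose Levi form is everywhere degenerate is foliated, near its
general point, by complex leaves. Freeman \cite{Fr} showed that iterating the
Levi form decides whether a complex factor can be split off. When none can, the
manifold is \emph{weakly nondegenerate}, and the number of iterations needed to
see this is its \emph{Levi order}. This is the Levi number of \cite{BER1},
where it is used to bound the order of the jets that determine $CR$
automorphisms. Locally it can be as large as the $CR$ dimension.

Much better bounds hold for the orbits of real forms in complex flag manifolds.
Fels \cite{Fe} proved that their Levi order is at most $3$ when the parabolic
subgroup is maximal. Marini, Medori and Nacinovich \cite{MMN} removed that
assumption, and found that \emph{compact} orbits have order at most $2$. The
orbits for the group $G_2$ are examined in \cite{MMM}. These results are
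obtained from root systems. They leave open the question of which property of
the orbits keeps the order small.

In \S\ref{s2} we show that the bound $2$ does not depend on the presence of a
group. It holds for every weakly nondegenerate compact real algebraic $CR$
submanifold of a complex projective space (Theorem~\ref{t:order}). The rank of
the Levi form may vary, so that the Levi foliation may be singular, and the main
point of the proof is to cross its singularities. The same method shows that
the Levi kernel cannot be large (Theorem~\ref{t:dim}). If $n$ is the $CR$
dimension and $r$ the general Levi rank, then $n\leq r(r+1)/2$, and for a
hypersurface of Levi signature $(p,q)$
\[
 n+1\leq(p+1)(q+1).
\]
Locally there is no such restriction: the Levi rank can be $2$ with $n$
arbitrary.

Equality holds for the compact orbit of $\SU(1,p+q+1)$ in the Grassmannian of
$p$-planes of $\CP^{p+q+1}$, and for an infinite dimensional family of
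deformations of it. In \S\ref{s3} we prove a converse. For $p,q\geq2$, every
extremal hypersurface is, near its general point, the set of $p$-planes tangent
to a strictly pseudoconvex hypersurface of $\CP^{p+q+1}$
(Theorem~\ref{t:extremal}). Thus the Grassmannian is recovered from the numbers
$n,p,q$ alone. On the way we determine all compact subvarieties of maximal
dimension in the flag domain $\mathbf{Sp}_{2p+2q}(\R)/\mathbf U(p,q)$ for
$p,q\geq2$. The case $\min(p,q)=1$ of both classifications is left open.

In \S\ref{s4} we return to flag manifolds, and show that the Levi degeneracy of
their compact algebraic submanifolds is governed by nilpotent orbits. In
\S\ref{s5} we show that neither algebraicity nor compactness can be dropped
from Theorem~\ref{t:order}. The noncompact examples are hypersurfaces on which
a simple Lie group acts transitively. Hence the bound $3$ of \cite{Fe,MMN} does
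not extend to other homogeneous spaces of semisimple groups.

The statements are modelled on Zak's theorems about smooth projective varieties
\cite{Za}, which are not used in the proofs. The extremal hypersurfaces are real
analogues of the associated hypersurfaces of \cite{GKZ}. Segre varieties were
brought to bear on algebraic $CR$ manifolds by Webster \cite{We}. The variation
of the transversal complex structure along the Levi leaves was studied by
Bedford and Kalka \cite{BK} and, as a family of Lagrangian subspaces on the leaf
space, by Sykes and Zelenko \cite{SZ}. Lemma~\ref{l:max} is a variant of the
classical convexity argument for flag domains (see \cite{FHW}).

\section{Levi forms and Segre varieties}\label{s1}

\subsection{\textsc{Levi order}}
Throughout, $\sfM$ is a connected real analytic $CR$ submanifold of a complex
manifold, of $CR$ dimension $n$ and $CR$ codimension $d$. We call it a
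\emph{hypersurface} if $d=1$. We refer to \cite{BER2} for the following
notions.

Near each of its points, $\sfM$ is generic in a complex submanifold $X$ of
dimension $n+d$. Its complexification $\Mc\subset X\times\bar X$ contains $\sfM$
as the set of pairs $(z,\bar z)$. The \emph{Segre variety}
$Q_w=\{z\mid(z,\bar w)\in\Mc\}$ has dimension $n$. In suitable coordinates it
is a graph
\begin{equation}\label{e:segre}
 z''=g(z',\bar w),\qquad z'\in\C^n .
\end{equation}
Let $T^+$ and $T^-$ be the subbundles of $T\Mc$ tangent to the submanifolds
$Q_w\times\{\bar w\}$ and $\{z\}\times\bar Q_z$, respectively. Along $\sfM$
they are $T^{1,0}\sfM$ and $T^{0,1}\sfM$. Set
\[
 \varphi_j(z,\bar w)=\text{the $j$-jet of $Q_w$ at $z$},\qquad
 K_j=\ker d\varphi_j .
\]
We call \emph{regular} the points of $\sfM$ at which every $\varphi_j$ has its
maximal rank. They form a dense open set. Near a regular point $K_0=T^-$ and,
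for sections,
\begin{equation}\label{e:chain}
 K_j=\{v\in K_{j-1}\mid[v,T^+]\subseteq K_{j-1}+T^+\}.
\end{equation}
Indeed, in the coordinates $(z',\bar w)$ of $\Mc$ the bundle $T^+$ is spanned
by the $\partial/\partial z'_i$. The bundle $K_j+T^+$ is the common kernel of
the forms $\partial_{\bar w}\partial_{z'}^\alpha g$ with $|\alpha|\leq j$, and
Lie differentiation by $\partial/\partial z_i'$ raises $\alpha_i$ by one. Thus
$(K_j)$ is Freeman's chain, as used in \cite{MMN}.

\begin{defn}
The \emph{Levi rank} of $\sfM$ is $r=n-\operatorname{rank}K_1$, computed at
regular points. We say that $\sfM$ is \emph{weakly nondegenerate} if some $K_j$
vanishes at the regular points. The least such $j\geq1$ is the \emph{Levi
order} of $\sfM$.
\end{defn}

In this sense, weak nondegeneracy is the same as holomorphic nondegeneracy.

Let $Z$ be a connected complex manifold and $f:Z\to\sfM$ a map which is
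holomorphic into the ambient manifold. By polarization, $f(z)\in Q_{f(w)}$ for
$(z,w)$ near the diagonal. Suppose that $j\geq2$ and that the $(j-1)$-jet of
$Q_{f(w)}$ at $f(z)$ is independent of $w$. If this holds near one point of the
diagonal, it holds near all of them by analytic continuation. For fixed $z$,
the $j$-jets at $f(z)$ then vary in an affine space. We denote by $\Ac^j_z$ the
space of antiholomorphic functions of $w$ obtained by evaluating affine
functions on these jets. In the coordinates \eqref{e:segre} it is spanned by
\begin{equation}\label{e:gen}
 1\quad\text{and the components of}\quad
 \partial^\alpha_{z'}g\bigl(f(z)',\overline{f(w)}\bigr),\quad|\alpha|=j.
\end{equation}

\subsection{\textsc{The space of Levi leaves}}\label{s1.2}
We work in a small neighbourhood of a regular point $x$. The bundle $K_1$ and
its conjugate in $T^+$ span the Cauchy characteristic distribution of
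$T^+\oplus T^-$, which is integrable. Let $\chi:\Mc\to C$ be the projection
onto its leaf space. Then $T^+\oplus T^-$ descends to a distribution $D$ of
rank $2r$ on $C$, and $C$ is the complexification of $C_\R=\chi(\sfM)$.

The fibres of $\sfM\to C_\R$ are complex manifolds of dimension $n-r$, the
\emph{Levi leaves}. Let $F$ be the leaf through $x$ and $c=\chi(x)$, so that
$\chi^{-1}(c)=F\times\bar F$. The sets
\[
 L_z=\chi(\{z\}\times\bar Q_z),\qquad\bar L_w=\chi(Q_w\times\{\bar w\})
\]
are $r$-dimensional integral submanifolds of $D$. For $z,w\in F$ they pass
through $c$.

\begin{defn}
The \emph{period map} of $F$ is the holomorphic map
\[
 \Lambda:F\to\Gr(r,D_c),\qquad\Lambda(z)=T_cL_z .
\]
We have $D_c=\Lambda(z)\oplus\overline{\Lambda(w)}$, and we denote by
$\Pi(z,\bar w)$ the projection onto the second summand.
\end{defn}

\begin{lem}\label{l:local}
Fix $z\in F$ and let $w$ vary in $F$.
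\begin{itemize}
\item[$(i)$] The $1$-jet of $Q_w$ at $z$ is independent of $w$. For $j\geq1$,
the $(j+1)$-jet of $Q_w$ at $z$ and the $j$-jet of $\bar L_w$ at $c$ are
holomorphic functions of one another.
\item[$(ii)$] The period map has constant rank, and its fibre $S$ through $x$
satisfies $T^{0,1}_xS=K_2(x)$.
\item[$(iii)$] The entries of $\Pi(z,\,\cdot\,)$ belong to the space $\Ac^2_z$
of $F\hookrightarrow\sfM$.
\item[$(iv)$] For $w\in S$, write $\bar L_w$ as the graph of a map $\gamma_w$
over $\overline{\Lambda(x)}$, in coordinates centred at $c$. If $z\in S$, the
components of $d^2\gamma_w(0)$ belong to the space $\Ac^3_z$ of
$S\hookrightarrow\sfM$.
\end{itemize}
\end{lem}

\begin{proof}
The image $Y$ of $\varphi_1$ is a submanifold of the space of $1$-jets. Since
$K_1\subset\ker d\chi$, we have $\chi=\psi\circ\varphi_1$ for a submersion
$\psi:Y\to C$ with fibres of dimension $n-r$. We extend $\psi$ holomorphically
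to a neighbourhood of $Y$. The manifold $\{z\}\times\bar F$ is a leaf of $K_1$,
so $y=\varphi_1(z,\bar w)$ is independent of $w$. The prolongation
$P_w=\varphi_1(Q_w\times\{\bar w\})$ of $Q_w$ has dimension $n$ and is mapped
onto $\bar L_w$. Comparing dimensions,
\[
 P_w=Y\cap\psi^{-1}(\bar L_w)\quad\text{near $y$}.
\]
The $j$-jet of $P_w$ at $y$ is equivalent to the $(j+1)$-jet of $Q_w$ at $z$.
This proves $(i)$, and $(ii)$ is the case $j=1$.

Let $s_w:T_zQ_w\to T_yY$ be the differential of the prolongation. It is an
affine function of the $2$-jet of $Q_w$, and $d\psi\circ s_w$ has image
$\overline{\Lambda(w)}$. A difference $s_w-s_{w'}$ takes values in the kernel of
$T_yY\to T_zX$. This kernel is $d\varphi_1(T^-)$, which $d\psi$ maps onto
$\Lambda(z)$. Hence $d\psi\circ s_w$ induces a surjection
$T_zQ_w\to D_c/\Lambda(z)$ that does not depend on $w$. If $\iota$ is a right
inverse of it, then $\Pi(z,\bar w)v=d\psi\,s_w\,\iota(v+\Lambda(z))$. This gives
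$(iii)$.

For $z,w\in S$ the $2$-jet of $Q_w$ at $z$ is independent of $w$, by $(i)$. Let
$(c',c'')$ be the components of the map $z'\mapsto\psi(z',g,\partial_{z'}g)$,
so that $c''=\gamma_w(c')$. At $z$ the differential $dc'$ is onto and
independent of $w$, while $d^2c''$ is an affine function of the third
derivatives of $g$. Since $d\gamma_w(0)=0$, we have
$d^2c''=d^2\gamma_w(0)(dc',dc')$, and $(iv)$ follows.
\end{proof}

\subsection{\textsc{Algebraic $CR$ manifolds}}\label{s1.3}
\begin{defn}
An \emph{algebraic $CR$ manifold} is a connected real analytic $CR$ submanifold
of some $\CP^m$ which is a semialgebraic set.
\end{defn}

Examples are the $CR$ components of nonsingular real algebraic sets and the
orbits of real forms in flag manifolds. A connected complex submanifold of a
projective variety is called algebraic if its Zariski closure has the same
dimension, and a holomorphic map is called algebraic if its graph is.

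If $\sfM$ is algebraic, then so are $X$, $\Mc$ and the maps $\varphi_j$. The
manifolds $F$ and $S$ are therefore algebraic, because $\{x\}\times\bar F$ and
$\{x\}\times\bar S$ are fibres of $\varphi_1$ and $\varphi_2$. Taking $z=x$ in
Lemma~\ref{l:local}, we see that $\Lambda$ and
$w\mapsto\overline{d^2\gamma_w(0)}$ are algebraic maps.

\begin{lem}\label{l:compact}
Let $\sfM\subset\CP^m$ be compact, $S\subset\sfM$ a connected algebraic complex
submanifold, and $u$ an algebraic map from $S$ to a projective variety. There
are a connected projective manifold $Z$ and a holomorphic map $f:Z\to\sfM$ which
identifies an open subset of $Z$ with a dense open subset of $S$, in such a way
that $u$ extends holomorphically to $Z$.
\end{lem}

\begin{proof}
Let $Z$ be a resolution of the Zariski closure of the graph of $u$, and $f$ its
projection to $\CP^m$. The set $f^{-1}(\sfM)$ is a closed real analytic subset
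of $Z$ with interior points. Hence it is all of $Z$.
\end{proof}

\section{Compact algebraic $CR$ manifolds}\label{s2}

\subsection{\textsc{Continuation along the diagonal}}
The image of the map $f$ of Lemma~\ref{l:compact} may contain points which are
not regular. At such points there is no leaf space, but the Segre varieties are
still smooth. The next lemma takes advantage of this.

\begin{lem}\label{l:poles}
Let $f:Z\to\sfM$ be a holomorphic map from a connected complex manifold for
which the spaces $\Ac^j_z$ are defined. Let $\phi(z,\bar w)$ be meromorphic on
$Z\times\bar Z$, and suppose that $\phi(z,\,\cdot\,)\in\Ac^j_z$ for all $z$ in
a nonempty open set. Then each point of $Z$ has a connected neighbourhood $U$
with a proper analytic subset $E\subset U$ such that $\phi$ is holomorphic on
$(U\setminus E)\times\bar U$.
\end{lem}

\begin{proof}
Cover $Z$ by connected open sets $U$ such that the functions \eqref{e:gen} are
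holomorphic on $U\times\bar U$. Assume that the hypothesis holds on an open
subset of such a $U$. Shrinking that subset, we find $a_1,\dots,a_l$ among the
functions \eqref{e:gen} which form a basis of $\Ac^j_z$ for all its points $z$.
Then
\begin{equation}\label{e:rel}
 \phi(z,\bar w)=\sum\nolimits_i c_i(z)\,a_i(z,\bar w).
\end{equation}
Evaluating at $l$ general points $w$ and using Cramer's rule, we extend the
$c_i$ to meromorphic functions on $U$. By the identity theorem \eqref{e:rel}
holds on $U\times\bar U$. This gives the conclusion for $U$, with $E$ the union
of the polar sets of the $c_i$. It also gives the hypothesis at all points of
$U\setminus E$, and hence on an open subset of each member of the cover that
meets $U$. The lemma follows because $Z$ is connected.
\end{proof}

\subsection{\textsc{The bound on the Levi order}}
\begin{thm}\label{t:order}
Let $\sfM$ be a compact algebraic $CR$ manifold. At its regular points $K_j=K_2$
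for all $j\geq2$. In particular, if $\sfM$ is weakly nondegenerate, its Levi
order is at most $2$.
\end{thm}

\begin{proof}
Let $x$ be regular, and let $S$ and $\gamma_w$ be as in Lemma~\ref{l:local}.
Let $\bar u$ be a component of $d^2\gamma_w(0)$. Lemma~\ref{l:compact}, applied
to $u:S\to\CP^1$, gives $f:Z\to\sfM$ with $u$ meromorphic on $Z$. By
Lemma~\ref{l:local}$(iv)$, the function $\phi(z,\bar w)=\overline{u(w)}$
satisfies the hypothesis of Lemma~\ref{l:poles} with $j=3$. As $\phi$ does not
depend on $z$, that lemma says that $u$ has no poles. Since $Z$ is compact, $u$
is constant.

Thus the $2$-jet of $\bar L_w$ at $c$ is the same for all $w\in S$. By
Lemma~\ref{l:local}$(i)$, so is the $3$-jet of $Q_w$ at $x$. Therefore
$K_2(x)=T_x^{0,1}S\subseteq K_3(x)$. This holds at all regular points, and
\eqref{e:chain} shows that the chain is stationary from $K_2$ on.
\end{proof}

For the compact orbit of a real form in a flag manifold all points are regular,
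and we recover the bound of \cite{MMN}.

\subsection{\textsc{The bound on the $CR$ dimension}}
Let $H$ be the complexification of a real vector space of dimension $2r$, and
set
\[
 \Dc=\{\Lambda\in\Gr(r,H)\mid\Lambda\cap\bar\Lambda=0\}.
\]
If $\sigma$ is a real symplectic form on $H$, the hermitian form
$h(v)=i\sigma(v,\bar v)$ has signature $(r,r)$. We call a vector or a subspace
positive, negative or null according to the sign of $h$. The kernel of $h$ on a
Lagrangian subspace $\Lambda$ is $\Lambda\cap\bar\Lambda$. For $p+q=r$ we
denote by $\Dc_{p,q}\subset\Dc$ the set of Lagrangian subspaces of signature
$(p,q)$. It is the flag domain $\mathbf{Sp}_{2r}(\R)/\mathbf U(p,q)$.

We apply this to $H=D_c$. If $\sfM$ is a hypersurface, $D$ is a contact
distribution. The bracket then defines $\sigma$ up to a real factor, the
subspaces $\Lambda(z)$ are Lagrangian, and $h$ restricts on $\Lambda(z)$ to a
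nonzero multiple of the Levi form at $z$, taken modulo its kernel.

\begin{prop}\label{p:period}
Let $\sfM$ be a compact algebraic $CR$ manifold and $F$ the Levi leaf through a
regular point $x$. Then the Zariski closure of $\Lambda(F)$ is contained in
$\Dc$. If $\sfM$ is a hypersurface with Levi signature $(p,q)$ at $x$, it is
contained in $\Dc_{p,q}$, for a suitable sign of $\sigma$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:compact} the period map extends to a projective manifold $Z$
mapping into $\sfM$. The set
\[
 \Delta=\{(z,\bar w)\in Z\times\bar Z\mid
 \Lambda(z)\cap\overline{\Lambda(w)}\neq0\}
\]
is the zero set of a determinant that does not vanish identically. So it is
empty or of pure codimension one.

The projection $\Pi$ is meromorphic on $Z\times\bar Z$. Wherever it is
holomorphic, it is zero on $\Lambda(z)$ and the identity on
$\overline{\Lambda(w)}$. Hence it is not holomorphic at any point of $\Delta$.
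By Lemmas~\ref{l:local}$(iii)$ and~\ref{l:poles}, each point of $Z$ has a
neighbourhood $U$ with $\Delta\cap(U\times\bar U)\subset E\times\bar U$, where
$E\subset U$ is a proper analytic subset. But $\Delta$ is invariant under
$(z,\bar w)\mapsto(w,\bar z)$. Thus $\Delta\cap(U\times\bar U)$ lies in
$E\times\bar E$, which has codimension at least two, and it must be empty.

So $\Delta$ misses the diagonal, which means that $\Lambda(Z)\subset\Dc$. The
last assertion follows because $Z$ is connected.
\end{proof}

\begin{lem}\label{l:max}
Let $Z\subset\Dc$ be an irreducible compact subvariety.
\begin{itemize}
\item[$(i)$] We have $\dim Z\leq r(r-1)/2$.
\item[$(ii)$] Suppose that $Z\subset\Dc_{p,q}$ and that all members of $Z$
contain a subspace $R$. Then $\dim Z\leq p'q'$, where $p'$ and $q'$ are the
positive and negative indices of $h$ on the $h$-orthogonal of $R$ in some
$\Lambda\in Z$. In particular $\dim Z\leq pq$.
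\end{itemize}
\end{lem}

\begin{proof}
Fix a hermitian norm on $H$. If $e$ is the exterior product of a basis of
$\Lambda$, put $u(\Lambda)=\log|e|^2-\log|e\wedge\bar e|$. Let $\Lambda$ be a
maximum point of $u$ on $Z$, with basis $e_1,\dots,e_r$. Nearby subspaces have
bases $e_i+\sum_jA_{ij}\bar e_j$, and $e\wedge\bar e$ is proportional to
$\det(I-A\bar A)$. So the Levi form of $u$ at $\Lambda$ is the sum of
$\tr(A\bar A)$ and of the Fubini--Study form, which is positive definite.

Suppose that, in this chart, $Z$ lies in a linear space $T$ and that
$\tr(A\bar A)\geq0$ on a subspace $T'$ of codimension $k$ in $T$. Then $u$ is
strictly plurisubharmonic on $T'$ near $0$. By the maximum principle $0$ is
isolated in $Z\cap T'$, so $\dim Z\leq k$.

For $(i)$ we take all matrices for $T$ and the symmetric ones for $T'$. For
$(ii)$ we choose an $h$-orthogonal basis with $h(e_i)=\epsilon_i=\pm1$. The
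Lagrangian subspaces are those for which $S_{ij}=A_{ij}\epsilon_j$ is
symmetric. Then $\tr(A\bar A)=\sum\epsilon_i\epsilon_j|S_{ij}|^2$ is the form
induced by $h$ on $S^2\Lambda^*$. The Lagrangian subspaces containing $R$
correspond to $T=S^2(\Lambda/R)^*$, on which this form has negative index
$p'q'$.
\end{proof}

\begin{thm}\label{t:dim}
Let $\sfM$ be a weakly nondegenerate compact algebraic $CR$ manifold, of $CR$
dimension $n$ and Levi rank $r$. Then $n\leq r(r+1)/2$. If $\sfM$ is a
hypersurface with Levi signature $(p,q)$ at a regular point, then
\begin{equation}\label{e:bound}
 n\leq p+q+pq .
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{t:order} we have $K_2=0$, so the period map is an immersion by
Lemma~\ref{l:local}$(ii)$. The Zariski closure of its image has dimension
$n-r$. Apply Proposition~\ref{p:period} and Lemma~\ref{l:max}.
\end{proof}

\begin{cor}
If the Levi form of a weakly nondegenerate compact algebraic hypersurface is
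semidefinite at a regular point, then it is definite there.\qed
\end{cor}

\begin{exam}\label{x:tangent}
Let $p,q\geq1$ and $V=\C^{p+q+2}$. Given a real hypersurface
$\Sigma\subset\Pb(V)$ and $\ell\in\Sigma$, let $H_\ell\subset V$ be the
hyperplane whose projectivization is complex tangent to $\Sigma$ at $\ell$. The
$p$-planes tangent to $\Sigma$ form the set
\begin{equation}\label{e:tangent}
 \sfM_\Sigma=\{E\in\Gr(p+1,V)\mid\ell\subset E\subset H_\ell
 \text{ for some }\ell\in\Sigma\}.
\end{equation}
It is the image of a bundle over $\Sigma$ with fibre $\Gr(p,\C^{p+q})$.

First let $\Sigma$ be the sphere of isotropic lines of the form
$2\re(a\bar b)+|u|^2+|v|^2$, where $a,b\in\C$, $u\in\C^p$, $v\in\C^q$. Then
$\sfM_\Sigma$ consists of the subspaces on which this form is degenerate, and is
the compact orbit of $\SU(1,p+q+1)$. The bundle is embedded, because
$\ell=E\cap E^\perp$. In the chart where $E$ is given by $b=a\zeta+\xi^tu$ and
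$v=a\eta+\Theta u$, the orbit has the equation
\[
 2\re\zeta=|\xi|^2-|\eta|^2+2\re(\xi^t\Theta^*\eta)+O(4).
\]
The derivative of the Segre variety $\zeta=g(\xi,\eta,\Theta;\bar w)$ at
$\bar w=0$, in the direction conjugate to
$(\zeta_1,\xi_1,\eta_1,\Theta_1)$, has the $2$-jet
\[
 -\bar\zeta_1+\xi^t\bar\xi_1-\eta^t\bar\eta_1+\xi^t\Theta_1^*\eta .
\]
So the Levi signature is $(p,q)$, the Levi order is $2$, and equality holds in
\eqref{e:bound}.

Now let $\Sigma$ be any compact algebraic hypersurface sufficiently $C^4$-close
to the sphere. The bundle is still embedded, and $\sfM_\Sigma$ is a compact
algebraic hypersurface with $K_2=0$, whose Levi form has at least $p$
eigenvalues of one sign and $q$ of the other. A covector conormal to $\Sigma$ at
$\ell$ is an endomorphism of $V$ with kernel $H_\ell$ and image $\ell$. The same
endomorphism, viewed in $\operatorname{Hom}(V/E,E)$, is conormal to
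$\sfM_\Sigma$ at each $E$ in the fibre over $\ell$. Thus the complex tangent
hyperplane of $\sfM_\Sigma$ varies holomorphically along the fibres, which are
therefore tangent to the Levi kernel. Equality holds in \eqref{e:bound} for all
these hypersurfaces.
\end{exam}

\section{The extremal hypersurfaces}\label{s3}
In this section $p,q\geq2$ and $r=p+q$. The symbol $\perp$ refers to $\sigma$.

\subsection{\textsc{Compact subvarieties of maximal dimension}}
\begin{thm}\label{t:cycle}
Let $Z\subset\Dc_{p,q}$ be an irreducible compact subvariety of dimension $pq$.
Then there are a positive definite Lagrangian subspace $A$ and a negative
definite Lagrangian subspace $B$ such that
\begin{equation}\label{e:cycle}
 Z=\{U\oplus(U^\perp\cap B)\mid U\in\Gr(p,A)\}.
\end{equation}
\end{thm}

\begin{proof}
Changing the sign of $\sigma$ if necessary, we assume that $p\leq q$. For a
vector or a subspace $R$, let $Z_R$ be the set of members of $Z$ containing it.
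If $\dim R\geq2$ and $R$ is not negative definite, then $p'\leq p-1$ and
$p'+q'\leq r-2$ in Lemma~\ref{l:max}. As $p-1\leq(r-2)/2$, we obtain for such
$R$
\begin{equation}\label{e:star}
 \begin{gathered}
 \dim Z_R\leq(p-1)(q-1),\\
 \text{with equality only if $R$ is a plane of signature $(1,1)$.}
 \end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 1: the members of $Z$ do not cover $H$.}
Split the tautological bundle on $\Dc_{p,q}$, smoothly and $h$-orthogonally,
into a positive subbundle $\Lambda'$ and a negative subbundle $\Lambda''$. Then
$\Lambda'\oplus\bar\Lambda''$ is a positive subbundle of rank $r$ of the trivial
bundle $H$. It projects isomorphically onto a fixed maximal positive subspace,
so it is trivial. Hence $c_r(\Lambda)=\pm c_p(\Lambda')c_q(\bar\Lambda'')=0$.

If the members of $Z$ covered $H$, a general vector would define a section of
$H/\Lambda\simeq\Lambda^*$, on a resolution of $Z$, with a nonempty zero set of
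pure codimension $r$. On a projective manifold this contradicts $c_r=0$. So
$W=\bigcup_{\Lambda\in Z}\Lambda$ is an irreducible cone of codimension
$k\geq1$.

\smallskip\noindent\emph{Step 2: a family of planes in $W$.}
Let $a$ be a general point of $W$. We may take it positive, because positive
vectors form a nonempty open subset of $W$. Then
\[
 \dim Z_a=pq-r+k=(p-1)(q-1)+k-1.
\]
Each $\Lambda\in Z_a$ lies in $T_aW$, and so contains
$P_a=\C a+(T_aW)^\perp$. We have $\dim P_a\geq2$. Otherwise $T_aW=a^\perp$, and
$\Pb(W)$ would be an integral hypersurface of the contact distribution of
$\Pb(H)$. Apply \eqref{e:star} to the intersection of all members of $Z_a$. It
follows that $k=1$, that this intersection is $P_a$, and that $P_a$ is a plane
of signature $(1,1)$.

The line field $(TW)^\perp$ on the smooth part of $W$ is tangent to every member
of $Z$. Its integral curve through $a$ therefore stays in $P_a$. The scalar
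multiples of this curve fill an open subset of $P_a$, at whose points $a'$ we
have $P_{a'}=P_a$. Thus the general fibre of the rational map $a\mapsto P_a$ is
dense in the plane $P_a$.

Let $\Bc\subset\Gr(2,H)$ be the closure of the image of this map. By
semicontinuity $\dim Z_P\geq(p-1)(q-1)$ for all $P\in\Bc$. By \eqref{e:star},
$h$ is nondegenerate on each of them. Since $\Bc$ is connected, \emph{every}
$P\in\Bc$ has signature $(1,1)$.

\smallskip\noindent\emph{Step 3: a splitting of the general member of $Z$.}
Let $\Lambda\in Z$ be general. The planes $P_a$, for general $a\in\Lambda$, are
contained in $\Lambda$. They are dense in an irreducible variety
$\Bc_\Lambda\subset\Bc$ of dimension $r-2$. Let $I\to\Bc_\Lambda$ be the
tautological bundle of projective lines. The natural map
$\pi:I\to\Pb(\Lambda)$ is birational. By Zariski's main theorem it is an
isomorphism outside the algebraic set $\Phi\subset\Pb(\Lambda)$ of points with
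infinite fibres. Moreover $\pi^{-1}(\Phi)$ has pure codimension one, because
$\Pb(\Lambda)$ is smooth (see \cite[Ch.~II, \S4.4]{Sh}).

A plane of signature $(1,1)$ through a null vector $a$ is not contained in the
$h$-orthogonal of $a$. So the fibre of $\pi$ over $[a]$ is a compact subvariety
of an affine space, and is finite. Hence $\Phi$ is the union of two projective
sets $\Phi_+$ and $\Phi_-$, consisting of positive and of negative points.

Neither is empty. The positive part of $\Pb(\Lambda)$ retracts onto
$\CP^{p-1}$. Its preimage in $I$ is a disc bundle over $\Bc_\Lambda$, and has
nonzero homology in degree $2(r-2)>2(p-1)$. So these two spaces are not
homeomorphic, and $\Phi_+\neq\emptyset$. Likewise $\Phi_-\neq\emptyset$.

An irreducible component of $\pi^{-1}(\Phi_\pm)$ has dimension $r-2$ and
contains no fibre of $I\to\Bc_\Lambda$, so it maps onto $\Bc_\Lambda$. Choose
one for each sign, and let $\Lambda_\pm\subset\Lambda$ be the cone over its
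image under $\pi$. Then each plane of $\Bc_\Lambda$ is spanned by a vector of
$\Lambda_+$ and a vector of $\Lambda_-$. The cone $\Lambda_+$ meets a negative
$q$-dimensional subspace of $\Lambda$ only at $0$, so $\dim\Lambda_+\leq p$.
Likewise $\dim\Lambda_-\leq q$. As $\dim\Bc_\Lambda=(p-1)+(q-1)$, both are
equalities, and $\Bc_\Lambda$ consists of \emph{all} planes joining the two
cones.

We claim that these cones are linear. The sum map
$\Lambda_+\times\Lambda_-\to\Lambda$ is finite, of degree
$\deg\Lambda_+\cdot\deg\Lambda_-$. Suppose that a general $v\in\Lambda$ has two
different decompositions $v=a+b=a'+b'$. They depend holomorphically on $v$, the
four summands are smooth points of the cones, and
$T_a\Lambda_+\oplus T_b\Lambda_-=\Lambda$. All four summands lie in $P_v$,
because $\pi$ is birational. Either $a'$ is not proportional to $a$, or $b'$ is
not proportional to $b$. In the first case $a'=\alpha a+\beta b$ with
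$\alpha\beta\neq0$. Differentiating with respect to $a$ and to $b$, we get
\[
 \Lambda=T_a\Lambda_++T_b\Lambda_-\subseteq T_{a'}\Lambda_++P_v .
\]
The last space has dimension at most $p+1<r$, a contradiction. The second case
is symmetric. So the degree is one, and $\Lambda=\Lambda_+\oplus\Lambda_-$ is a
sum of linear subspaces.

Now $\Phi=\Pb(\Lambda_+)\cup\Pb(\Lambda_-)$ depends algebraically on $\Lambda$,
and its two components are distinguished by the sign of $h$. Therefore
$\Lambda\mapsto\Lambda_\pm$ are rational maps on $Z$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $A$ be the closure of the union of the subspaces $\Lambda_+$. It is an
irreducible cone on which $h\geq0$, so its dimension $s$ is at most $r$. By
Lemma~\ref{l:max} with $R=\Lambda_+$, the map $\Lambda\mapsto\Lambda_+$ is
generically finite. So $A$ is covered by a compact $pq$-dimensional family of
isotropic $p$-dimensional subspaces. Those through a general $a\in A$ depend on
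$pq+p-s$ parameters and lie in $T_aA$. Hence
\[
 pq+p-s\leq(p-1)(s-p),\quad\text{that is,}\quad s\geq r.
\]
Thus equality holds, and all $p$-dimensional subspaces of $T_aA$ through $a$
belong to the family. As $p\geq2$, they cover $T_aA$, and $A=T_aA$ is linear. By
dimension the family is all of $\Gr(p,A)$, so $A$ is Lagrangian. In the same way
the subspaces $\Lambda_-$ fill a Lagrangian subspace $B$ on which $h\leq0$.

Every vector of $A$ or $B$ lies in a member of $Z$. So neither contains a
nonzero real vector, and both are definite. The general member of $Z$ is then
$\Lambda_+\oplus(\Lambda_+^\perp\cap B)$, which proves \eqref{e:cycle}.
\end{proof}

\subsection{\textsc{Flatness of the leaf space}}
We shall use the following theorem of Hachtroudi and Chern (\cite{Ha,Ch}; see
also \cite{DMT}). \emph{Let $u_{ij}=f_{ij}(t,u,u_k)$ be a completely integrable
holomorphic system for a function $u$ of $r\geq2$ variables $t^i$. If the
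trace-free part of the tensor $\partial^2f_{ij}/\partial u_k\partial u_l$
vanishes identically, then a local change of the coordinates $(t,u)$ transforms
the system into $u_{ij}=0$.}

\begin{lem}\label{l:flat}
Let $D=A\oplus B$ be a splitting of a holomorphic contact distribution of rank
$2r$ on $C$ into Lagrangian subbundles. Call a Legendrian submanifold
\emph{split} if each of its tangent spaces has the form
$U\oplus(U^\perp\cap B)$ with $U\subset A$ of dimension $p$. Assume that, at
each point $c$, the subspaces $U$ arising from split submanifolds include a
nonempty open subset of $\Gr(p,A_c)$.

Then $C$ is locally isomorphic to $\Pb T^*\CP^{r+1}$, in such a way that $B$ is
tangent to the fibres and that the split submanifolds are open pieces of the
conormal varieties of projective $p$-planes.
\end{lem}

\begin{proof}
Let $\theta$ be a contact form and $\sigma=d\theta|_D$. For sections of $B$ put
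$\tau(b_1,b_2,b_3)=\sigma([b_1,b_2],b_3)$. This is a tensor, skew in $b_1,b_2$,
and its cyclic sum vanishes because $d\theta$ is closed. If $b_1,b_2$ are
tangent to a split submanifold $L$ along $L$, then so is their bracket, and
$\tau(b_1,b_2,b_1)=0$ on $L$. Since $q\geq2$, the pairs obtained in this way
include an open subset of $B_c\times B_c$. So $\tau$ is totally skew, and hence
zero. Thus $B$ is integrable, and so is $A$ by symmetry.

We can therefore choose coordinates $(t^i,u,u_i)$ in which $D$ is the kernel of
$du-\sum u_idt^i$, the bundle $B$ is spanned by the $\partial/\partial u_i$, and
$A$ defines a completely integrable system $u_{ij}=f_{ij}$. A split submanifold
$L$ projects onto a $p$-dimensional submanifold $N$ of the $(t,u)$-space, and is
open in its conormal variety. A curve $(t(s),u(s))$ in $N$ lifts, through any
point of $L$ above its origin, to a curve in $L$ tangent to $A$. Hence
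\begin{equation}\label{e:second}
 \ddot u-\sum u_i\,\ddot t^{\,i}=\sum f_{ij}\,\dot t^{\,i}\dot t^{\,j}.
\end{equation}
Identify $A$ with $\C^r$ by means of $dt$. By \eqref{e:second}, for $v\in U$ the
function $\sum f_{ij}v^iv^j$ is affine on the fibre of $L\to N$, which is open
in an affine space parallel to the annihilator of $U$. So
\[
 \sum\frac{\partial^2f_{ij}}{\partial u_k\partial u_l}\,v^iv^j\xi_k\xi_l=0
\]
on an open subset of the irreducible quadric $\xi(v)=0$. The left hand side is
then divisible by $\xi(v)$, which means that the trace-free part of the tensor
vanishes. By the theorem above we may take $f_{ij}=0$. Then \eqref{e:second}
says that the second fundamental form of $N$ is zero, and $N$ is open in a
$p$-plane.
\end{proof}

\begin{thm}\label{t:extremal}
Let $\sfM$ be a weakly nondegenerate compact algebraic hypersurface with Levi
signature $(p,q)$ at a regular point $x$, where $p,q\geq2$. If $n=p+q+pq$, then
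a neighbourhood of $x$ in $\sfM$ is $CR$ equivalent to an open piece of the
manifold $\sfM_\Sigma$ of \eqref{e:tangent}, for a germ $\Sigma$ of a strictly
pseudoconvex real analytic hypersurface in $\CP^{p+q+1}$.
\end{thm}

\begin{proof}
We use the notation of \S\ref{s1.2}. The manifold $Y=\varphi_1(\Mc)$ is
identified with the set of pairs $(c',z)$ such that $c'\in L_z$. Since $K_2=0$
by Theorem~\ref{t:order}, the map $(c',z)\mapsto T_{c'}L_z$ embeds $Y$ in the
bundle of Lagrangian subspaces of $D$, with fibres of dimension $pq$.

For $c'\in C_\R$, Proposition~\ref{p:period} and Theorem~\ref{t:cycle} show
that the fibre is open in a variety \eqref{e:cycle}. The union of the members of
that variety is the quadric $\{a+b\mid a\in A,\ b\in B,\ \sigma(a,b)=0\}$. So
the quadratic forms on $D_{c'}$ that vanish on all $T_{c'}L_z$ form a line. They
are the solutions of linear equations depending holomorphically on $c'\in C$,
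and $C_\R$ is a set of uniqueness. Hence they form a holomorphic line bundle
near $c$.

Write a generator of it as $\sigma(v,Jv)$, with $J$ a section of
$\mathfrak{sp}(D)$. Then $J^2$ is a nonzero scalar on $C_\R$, and so also near
$c$ in $C$. The eigenspaces of $J$ extend $A$ and $B$ to holomorphic Lagrangian
subbundles of $D$. A Lagrangian subspace on which $\sigma(v,Jv)$ vanishes is
$J$-invariant. Thus all $L_z$ are split, and Lemma~\ref{l:flat} applies.

So each $L_z$ is open in the conormal variety of a $p$-plane $E(z)$, which
depends holomorphically on $z\in X$. If $z,z'$ are close to $x$ and
$E(z)=E(z')$, then $L_z$ and $L_{z'}$ share a point and a tangent space, whence
$z=z'$. Both $X$ and the Grassmannian have dimension $(p+1)(q+1)$. Therefore $E$
is biholomorphic near $x$.

Since $B$ contains no nonzero real vector, $C_\R$ projects diffeomorphically
onto a real hypersurface $\Sigma\subset\CP^{r+1}$. For $c'\in C_\R$ the real
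part of $D_{c'}$ projects onto $D_{c'}/B$, which is the tangent hyperplane
represented by $c'$. So $C_\R$ is the set of complex tangent hyperplanes of
$\Sigma$. The Levi form of $\Sigma$ is a multiple of $h|_B$, and is definite.
For $z\in\sfM$ the manifold $L_z$ meets $C_\R$, which means that
$E(z)\in\sfM_\Sigma$. A comparison of dimensions completes the proof.
\end{proof}

\section{$CR$ submanifolds of complex flag manifolds}\label{s4}
Let $X$ be a flag manifold of a complex semisimple group $G$ with Lie algebra
$\mathfrak g$, and let $\omega$ be the holomorphic symplectic form of $T^*X$.
The moment map $\mu:T^*X\to\mathfrak g^*$ is proper, and its image is a finite
union of nilpotent orbits. Its fibres are projective varieties, the
\emph{Springer fibres} (see \cite{CG}).

Let $\sfM\subset X$ be generic, with $d\geq1$. Its conormal bundle
\[
 \Nc=\{\theta\in T^*X|_\sfM\mid\im\theta=0\text{ on }T\sfM\}
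\]
is Lagrangian for $\im\omega$. So $T_\theta\Nc\cap iT_\theta\Nc$ is the kernel
of $\re\omega$ on $T_\theta\Nc$. If $\theta_1,\dots,\theta_d$ are real forms
defining the complex tangent bundle of $\sfM$, then
$\re\omega|_\Nc=d(\sum a_i\theta_i)$, where the $a_i$ are fibre coordinates.
Hence this kernel projects isomorphically onto the null space of the scalar Levi
form of $\sfM$ at $\theta$. Where its complex dimension takes the least value
$\nu$, it is tangent to a foliation of $\Nc$ by complex manifolds, which we call
\emph{null leaves}. For a hypersurface $\nu=n-r$.

\begin{thm}\label{t:springer}
Let $\sfM$ be a compact algebraic generic submanifold of the flag manifold $X$,
with $d\geq1$. There is a nilpotent orbit $\Oc$ such that, for $\theta$ in a
dense open subset of $\Nc$, we have $\mu(\theta)\in\Oc$ and the null leaf
through $\theta$ is open in an irreducible component of the Springer fibre
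$\mu^{-1}(\mu(\theta))$. Moreover
\[
 \nu=\dim X-\tfrac12\dim\Oc .
\]
\end{thm}

\begin{proof}
The null leaves are the Levi leaves of an open part of $\Nc$, so they are
algebraic by \S\ref{s1.3}. Take an algebraic curve in a null leaf, and let $Z$
be the normalization of its projective closure. As in Lemma~\ref{l:compact}, we
get a holomorphic map $f:Z\to\sfM$ and a meromorphic section $s$ of $f^*T^*X$
which takes values in $\Nc$ away from its poles.

Suppose that $s=t^{-k}(s_0+O(t))$ near a pole, with $s_0\neq0$. Letting $t\to0$
along rays in $|t|^ks(t)$, we find that $\Nc$ contains the complex line $\C s_0$.
This is impossible, because $\sfM$ is generic. So $\mu\circ s$ is holomorphic on
$Z$, hence constant. Thus $\mu$ is constant on the null leaves.

Partition $T^*X$ into finitely many smooth connected $G$-invariant locally
closed subvarieties, each lying over a single nilpotent orbit. Let $W$ be one of
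them, over an orbit $\Oc$ of dimension $2e$, and let $k$ be the dimension of the
fibres of $W\to\Oc$. These fibres are isotropic, since the Liouville form
becomes closed on any projective manifold mapping into $T^*X$. They are also
$\omega$-orthogonal to the $G$-orbits. So $\omega|_W$ is the pullback of the
symplectic form of $\Oc$, and its kernel is tangent to the fibres. It follows
that $k\leq\dim X-e$, with equality if $W$ is coisotropic.

The Zariski closure of $\Nc$ is irreducible, so one of the $W$ contains a dense
open subset of $\Nc$. There $T_\theta W$ contains a Lagrangian subspace for
$\im\omega$. Hence it is coisotropic, $k=\dim X-e$, and the kernel of
$\omega|_W$ is a complex subspace of $T_\theta\Nc$. This gives $\nu\geq k$. The
null leaves lie in the fibres of $W\to\Oc$, so $\nu=k$. By the inequality for
the other strata over $\Oc$, this is the dimension of the whole Springer fibre.
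\end{proof}

\begin{cor}
If $X=\Gr(k,\C^m)$, then $\nu=(k-j)(m-k-j)$ for an integer $j$ with
$1\leq j\leq\min(k,m-k)$. In particular, the general scalar Levi form of a
compact algebraic generic submanifold of positive codimension in a projective
space is nondegenerate.
\end{cor}

\begin{proof}
Here $\mu(\theta)$ is an endomorphism of square zero, of some rank $j\geq1$. Its
Springer fibre consists of the $k$-dimensional subspaces lying between its image
and its kernel, and is $\Gr(k-j,\C^{m-2j})$.
\end{proof}

\section{Hypersurfaces with larger Levi orders}\label{s5}
Both constructions of this section rest on one computation. Local examples of
arbitrary Levi order have long been known (see \cite{La}), and homogeneous ones
for groups with a large abelian radical are given in \cite{MMN}.

\begin{lem}\label{l:double}
Let $\Phi$ be holomorphic near $(\xi_0,\bar\eta_0)\in\C^a\times\C^b$, with mixed
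Hessian of rank $a$ at that point. Consider the hypersurface
\[
 \re\zeta+\re\Phi(\xi,\bar\eta)=0 .
\]
For $\delta\in\C^b$ let $\Phi_\delta(\xi)$ be the derivative of $\Phi$ in its
second argument, at $\bar\eta_0$, in the direction $\delta$. Let $j\geq1$. Then
$K_j=0$ at the points over $(\xi_0,\eta_0)$ if and only if, for each
$\delta\neq0$, the function $\Phi_\delta-\Phi_\delta(\xi_0)$ vanishes at $\xi_0$
to order at most $j$.
\end{lem}

\begin{proof}
The Segre variety of $(\xi_1,\eta_1,\zeta_1)$ is
$\zeta=-\bar\zeta_1-\Phi(\xi,\bar\eta_1)-\bar\Phi(\bar\xi_1,\eta)$. A variation
of the parameters lies in $K_j$ when the resulting variation of the right hand
side has zero $j$-jet. This variation is the sum of a constant, a function of
$\xi$ and a function of $\eta$. By the rank assumption, the linear part of the
last one vanishes only if $\bar\xi_1$ is not varied. What remains is the stated
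condition.
\end{proof}

\begin{prop}
For each $k\geq3$ there is a compact real analytic hypersurface in a projective
manifold which is weakly nondegenerate, of $CR$ dimension $k+1$, Levi rank $2$
and Levi order $k$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a compact Riemann surface of genus $k$, and $J$ its Jacobian.
Choose linear coordinates in which the principal polarization is
$\sum u_i\bar u'_i$. By the Appell--Humbert theorem, $J\times J$ carries a
hermitian line bundle with local potential $2\pi\re\sum u_i\bar\eta_i$. Let $L$
be its pullback to $\Gamma\times J$ by the Abel--Jacobi map $u=u(\xi)$. The unit
circle bundle of $L$ is a compact real analytic hypersurface in
$\Pb(L\oplus\C)$.

It has the form of Lemma~\ref{l:double}, with $\Phi$ a constant multiple of
$\sum u_i(\xi)\bar\eta_i$. The mixed Hessian has rank one, so the Levi rank is
$2$. The functions $\Phi_\delta$ are the abelian integrals of the first kind. At
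a point which is not a Weierstrass point, the largest order of a zero of a
holomorphic differential is $k-1$. So the Levi order is $k$.
\end{proof}

Thus Theorems~\ref{t:order} and~\ref{t:dim} both fail for compact real analytic
manifolds. They also fail for noncompact algebraic ones, even when a simple
group acts transitively.

\begin{prop}
For each $k\geq3$ the group $\SL_{k+2}(\C)$ acts transitively, by $CR$
automorphisms, on a weakly nondegenerate algebraic hypersurface of Levi
order~$k$.
\end{prop}

\begin{proof}
Let $V=\C^{k+2}$, with coordinates $s,t,x_0,\dots,x_{k-1}$. Put
\[
 f=\sum\nolimits_{j=0}^{k-1}x_j\,s^{k-1-j}t^j,\qquad v_0=(1,0;1,0,\dots,0).
\]
Let $X$ be the set of tensors $v^k\otimes\bar g$ in
$S^kV\otimes\overline{S^kV^*}$ with $v\neq0$ and $g\in\GL(V)\cdot f$. It is a
complex manifold, and a $\C^*$-bundle over the set of pairs $([v],[\bar g])$.
The function $|g(v)|$ is well defined on $X$ and invariant under $\SL(V)$. We
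claim that the orbit $\sfM$ of $v_0^k\otimes\bar f$ is open in the hypersurface
$|g(v)|=1$.

The stabilizer of $[f]$ in $\GL(V)$ contains a copy of $\GL_2(\C)$ acting in the
standard way on $(s,t)$. It also contains the dilations of $x$, and the shears
$(x_j,x_{j+1})\mapsto(x_j+at,\,x_{j+1}-as)$. So its orbit through $v_0$ is open,
and $\sfM$ projects onto an open subset of the base. The diagonal map
\[
 (s,t,x_j)\mapsto(\alpha s,\ \beta t,\ \alpha^{j+1}\beta^{-j}x_j)
\]
multiplies $v_0^k\otimes\bar f$ by $(\alpha/\bar\alpha)^k$. The exponent of
$\beta$ in its determinant is $1-k(k-1)/2\neq0$. So for each $\alpha$ we can
choose $\beta$ to make the determinant one. This proves the claim.

Now Lemma~\ref{l:double} applies with $\Phi=\log g(v)$, where $\xi$ and $\eta$
are local coordinates for $[v]$ and $[\bar g]$. The functions
$\Phi_\delta-\Phi_\delta(\xi_0)$ with $\delta\neq0$ are the quotients $\dot f/f$,
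where $\dot f$ is a nonzero element of $\mathfrak{gl}(V)\cdot f$ vanishing at
$v_0$. Among these forms are
$\lambda\,\partial f/\partial x_0=\lambda s^{k-1}$, for all linear forms
$\lambda$ vanishing at $v_0$. So the rank assumption holds. A nonzero form of
degree $k$ vanishes at $[v_0]$ to order at most $k$, and this order is attained
by $t\,\partial f/\partial x_{k-1}=t^k$. Hence the Levi order is $k$.
\end{proof}

The last hypersurfaces have Levi signature $(k+1,k+1)$. For Theorem~\ref{t:dim}
the simplest noncompact algebraic counterexample is obtained instead from
$\Phi=\sum_{j=1}^k\xi^j\bar\eta_j$, which by Lemma~\ref{l:double} has Levi rank
$2$, Levi order $k$ and $CR$ dimension $k+1$. It is the bound on the Levi order
that fails in the presence of a transitive simple group.

\end{document}
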